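\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\title{A short proof of instability for a nonlinear oscillator with small friction and small additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baxendale recently proved that the oscillator $\ddot x+\e^2\beta\dot x+x+x^3=\e\sigma\dot W_t$, with $\beta>0$ and $\sigma\ne0$, has top Lyapunov exponent $\e^{2/3}\overline\lambda+\mathcal O(\e^{4/3})$ for an explicit constant $\overline\lambda>0$. We give a short proof with the same constant and the same order of error. The direction of the tangent vector is described by a complex Riccati variable. With this choice all error terms are integrable at the bottom of the well, and the theorem follows from one application of It\^o's formula, without truncation.
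\end{abstract}

\noindent Keywords: Duffing oscillator, Lyapunov exponent, Riccati variable, Airy function.\\
2020 Mathematics Subject Classification: 60H10, 37H15, 60J60.

\section{Introduction}\label{sec intro}

The subject of this paper is the weakly damped and weakly forced oscillator
\begin{equation}\label{sys}
\begin{split}
dx_t&=y_t\,dt,\\
dy_t&=\bigl(-\U'(x_t)-\e^2\beta y_t\bigr)dt+\e\sigma\,dW_t,
\end{split}
\end{equation}
where $\U(x)=x^2/2+x^4/4$, the constants $\beta>0$ and $\sigma\ne0$ are fixed, and $0<\e\le1$. Any potential $ax^2/2+bx^4/4$ with $a,b>0$ reduces to this one by rescaling space and time. Setting $\e=0$ gives the flow of the vector field $\overline\nabla H=(y,-\U'(x))$, with Hamiltonian $H(x,y)=\U(x)+y^2/2$.

We use the following standard facts about $z_t=(x_t,y_t)$, for which see Mattingly, Stuart and Higham \cite[Section 3]{MSH02}. The process does not explode, its transition probabilities have densities, and its only invariant probability measure is
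\begin{equation}\label{mu}
d\mu=C\exp\{-2\beta H(x,y)/\sigma^2\}\,dx\,dy .
\end{equation}
This measure is the same for all $\e$. The derivative process $v_t=(\xi_t,\eta_t)$ solves
\begin{equation}\label{lin}
\dot v_t=\begin{bmatrix}0&1\\-\U''(x_t)&-\e^2\beta\end{bmatrix}v_t .
\end{equation}
If $\Pi_t$ is the fundamental matrix of \eqref{lin}, the top Lyapunov exponent is the almost surely constant limit $\lambda(\e)=\lim_{t\to\infty}t^{-1}\log\|\Pi_t\|$; see Lemma \ref{lem erg}.

The asymptotic $\lambda(\e)\sim\e^{2/3}\overline\lambda$ with $\overline\lambda>0$ was announced by Arnold, Imkeller and Sri Namachchivaya \cite{AIN04}. It was proved by Baxendale \cite{Bax26}, building on the work of Baxendale and Goukasian \cite{BG02} on multiplicative noise. That is the only earlier proof we know of, and our purpose is to give a simpler one.

\subsection{Main result}

Let $T(h)$ be the period of the Hamiltonian orbit $H^{-1}(h)$, $h>0$, and write $\av{F}(h)$ for the time average of a function $F(x,y)$ over that orbit. Put
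$$
G_1=-\frac{T'}{T},\qquad G_2=\sigma^2\av{(\U')^2},\qquad G=|G_1|^{2/3}G_2^{1/3}.
$$
These are the functions of \cite{Bax26}. There $G_2$ is written as $\av{(\overline\nabla H.(V_1.H))^2}$ with $V_1=\sigma\partial_y$, and $\overline\nabla H.(V_1.H)=-\sigma\,\U'$.

\begin{theorem}[Baxendale \cite{Bax26}]\label{thm main}
Fix $\beta>0$ and $\sigma\neq0$, and let
$$
\overline\lambda=\gamma_0\int_{\R^2}G(H)\,d\mu,\qquad
\gamma_0=\frac{\pi}{2^{1/3}3^{1/6}[\Gamma(1/3)]^2}.
$$
Then $0<\overline\lambda<\infty$, and there are $K<\infty$ and $\e_0>0$ such that
$$
\bigl|\lambda(\e)-\e^{2/3}\overline\lambda\bigr|\le K\e^{4/3}\qquad\mbox{for }0<\e\le\e_0 .
$$
For these $\e$, and for every initial value $(z_0,v_0)$ with $v_0\ne0$, we have $t^{-1}\log\|v_t\|\to\lambda(\e)$ almost surely.
\end{theorem}

\subsection{Structure of the paper}

We add a correction to $\log\|v_t\|$ so that its drift depends on $z_t$ alone, up to an error bounded by $\e^{4/3}$ times a fixed $\mu$-integrable function of $z_t$. This strategy is the adjoint method of \cite{BG02,Bax26}. From those papers we also take the nilpotent form of the linearized Hamiltonian flow, the balancing factor $(G_1/G_2)^{1/3}$, and the removal of oscillating terms by integration along orbits. The rescaling by $\e^{2/3}$ is that of Pinsky and Wihstutz \cite{PW88}. No result from these three papers is assumed.

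The difference lies in the coordinate used for the direction of $v_t$. In \cite{Bax26} it is an angle in a rescaled moving frame. This leads to sixteen coefficient functions, with bounds as singular as $\|z\|^{-14/3}$ at the origin. Both the Furstenberg--Khas'minskii formula and the adjoint expansion then have to be truncated at an $\e$-dependent scale and estimated term by term.

We use instead the ratio of a real linear form in $v$ to a \emph{complex} one. The denominator never vanishes, the ratio is a polynomial in $(x,y)$, and it solves a Riccati equation exactly when $\e=0$. It also lies in the upper half-plane, where the limiting adjoint equation has an explicit holomorphic solution. The worst singularity we meet is $\|z\|^{-4/3}$, which is integrable. So there is no truncation. We also need no elliptic integrals, and no hypoellipticity or controllability for the projective process. The value of $\gamma_0$, due to Ariaratnam and Xie \cite{AX90}, comes out of the calculation.

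Section \ref{sec erg} collects the ergodic theory. Section \ref{sec cx} introduces the complex coordinates, and Section \ref{sec est} contains the estimates. The correction to $\log\|v\|$ is constructed in Section \ref{sec adj}, and the theorem is deduced in Section \ref{sec proof}.

\section{Ergodic properties}\label{sec erg}

\begin{lemma}\label{lem erg}
Fix $\e>0$ and $g\in L^1(\mu)$. There is a constant $\lambda(\e)$ such that, for every $z_0\in\R^2$, the following hold almost surely.

(i) $n^{-1}\int_1^n g(z_t)\,dt\to\int g\,d\mu$ and $n^{-1}g(z_n)\to0$ as $n\to\infty$ through the integers.

(ii) $t^{-1}\log\|\Pi_t\|\to\lambda(\e)$. For every $v_0\ne0$ the limit of $t^{-1}\log\|v_t\|$ exists, and it is either equal to $\lambda(\e)$ or negative.

(iii) $z_t\ne(0,0)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Since $\Pi_1$ is invertible, each assertion is a property of the path $\{z_t:t\ge1\}$. The law of $z_1$ is absolutely continuous with respect to $\mu$. By the Markov property it is therefore enough to treat the stationary process, which is ergodic because $\mu$ is unique.

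(i) This follows from Birkhoff's theorem and the Borel--Cantelli lemma.

(ii) The matrix in \eqref{lin} is stationary, ergodic and integrable. For such an equation the multiplicative ergodic theorem \cite[Section 3.4]{Arn98} gives constants $\lambda_1\ge\lambda_2$, whose sum is the mean trace, such that almost surely $t^{-1}\log\|\Pi_t\|\to\lambda_1$ and, for every $v_0\neq0$, $t^{-1}\log\|\Pi_tv_0\|$ tends to $\lambda_1$ or $\lambda_2$. Here $\lambda_1+\lambda_2=-\e^2\beta$, so $\lambda_2<0$.

(iii) We use the argument of Bulinskaya \cite{Bul61}. Let $E$ be the event that $z_\tau=(0,0)$ for some $\tau\in[0,1]$. On $E$ we have $x_\tau=\dot x_\tau=0$, and so $m_n:=n\min_{1\le j\le n}|x_{j/n}|\to0$. The density of $x_t$ is bounded by a constant $C$, so $\mathbb P(m_n\le\alpha)\le2C\alpha$ for all $n$ and all $\alpha>0$. Fatou's lemma gives $\mathbb P(E)\le2C\alpha$, and hence $\mathbb P(E)=0$. By stationarity the same holds on every unit time interval.
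\end{proof}

\section{Complex coordinates for the derivative process}\label{sec cx}

From now on $(x,y)\ne(0,0)$ and $v=(\xi,\eta)\neq0$. The generator of $(z_t,v_t)$ is $\LL_\e=\LL_0+\e^2\overline\LL$, where
$$
\LL_0=y\partial_x-\U'\partial_y+\eta\partial_\xi-\U''\xi\partial_\eta,\qquad
\overline\LL=\tfrac12\sigma^2\partial_y^2-\beta y\partial_y-\beta\eta\partial_\eta .
$$
Represent the vectors $v$ and $\overline\nabla H$ by the nonzero complex numbers
$$
\zeta=\xi-i\eta,\qquad D=y+i\,\U'(x),
$$
and define
$$
p=dH(v)=\U'\xi+y\eta=\im(D\overline\zeta),\qquad q=\frac{\zeta}{D},\qquad J=-\frac{3x^2}{D^2}.
$$
The components of $v$ in the frame $(\overline\nabla H,\nabla H/\|\nabla H\|^2)$ of \cite{BG02} are $\re q$ and $p$. The next lemma is a complex form of \cite[Lemmas 1 and 5]{BG02}.

\begin{lemma}\label{lem shear}
$\LL_0p=0$, \ $\LL_0q=Jp$, \ and $\av J=G_1$.
\end{lemma}

\begin{proof}
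First, $\LL_0p=\U''y\xi+\U'\eta-\U'\eta-y\,\U''\xi=0$. Next,
$$
D^2\LL_0q=(y+i\,\U')(\eta+i\,\U''\xi)-(\xi-i\eta)(-\U'+i\,\U''y)=(1-\U'')p=-3x^2p .
$$
Finally let $z(t,h)$ be the Hamiltonian trajectory starting at $(0,\sqrt{2h})$. Then $v(t)=\partial_hz(t,h)$ solves \eqref{lin} with $\e=0$, and it has $p=\partial_hH(z(t,h))=1$. Differentiating $z(T(h),h)=z(0,h)$ gives $v(T)=v(0)-T'\,\overline\nabla H$. Now $q$ is linear in $v$ and equals $1$ at $v=\overline\nabla H$. So $q$ changes by $-T'$ in one period, that is, $\int_0^TJ\,dt=-T'$.
\end{proof}

\section{Estimates}\label{sec est}

\subsection{Averaging around orbits}

The substitution $X=x\sqrt{1+x^2/2}$ turns the orbits into circles, because $\U=X^2/2$. Write
$$
X=r\sin\phi,\qquad y=r\cos\phi,\qquad w=\frac{dX}{dx}=\frac{1+x^2}{\sqrt{1+x^2/2}} .
$$
Then $H=r^2/2$, $\U'=wX$ and $(1+x^2)^2=1+2X^2$. In particular
\begin{equation}\label{w}
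1\le w\le(1+2r^2)^{1/2}.
\end{equation}
The Hamiltonian flow is $\dot r=0$, $\dot\phi=w$, so that
\begin{equation}\label{T}
T=\int_0^{2\pi}\frac{d\phi}{w},\qquad \av F=\frac1T\int_0^{2\pi}\frac{F}{w}\,d\phi,\qquad
d\mu=Ce^{-\beta r^2/\sigma^2}\,\frac{r\,dr\,d\phi}{w}.
\end{equation}
Hence $\int F\,d\mu=\int\av F\,d\mu$ for $F\in L^1(\mu)$. Here and below, functions of $h$ are regarded as functions of $(x,y)$ through $h=H(x,y)$.

For real $k$, the symbol $O_k$ denotes any function of $(x,y,v,\e)$ whose modulus is at most $Cr^k(1+r)^N$, with $C$ and $N$ independent of $(x,y,v,\e)$. By \eqref{w} and \eqref{T},
\begin{equation}\label{int}
r^k(1+r)^N\in L^1(\mu)\quad\mbox{whenever }k>-2 .
\end{equation}
Let $S^k$ be the space of smooth complex functions $F$ on $\R^2\setminus\{(0,0)\}$ such that $(r\partial_r)^j\partial_\phi^lF=O_k$ for each $j,l\ge0$. For example $r^k\in S^k$ and $X,y\in S^1$. We use three rules.
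\begin{itemize}
\item[(a)] $S^kS^l\subset S^{k+l}$, \ $\partial_yS^k\subset S^{k-1}$, \ and $S^k\subset S^l$ if $k\ge l$.
\item[(b)] If $F\in S^k$ is positive and $1/F=O_{-k}$, then $F^\alpha\in S^{k\alpha}$ for all real $\alpha$.
\item[(c)] If $F\in S^k$ then $\int_0^{2\pi}F\,d\phi\in S^k$. If this integral vanishes identically, then $\int_0^\phi F\,d\phi'\in S^k$.
\end{itemize}
Rule (a) follows from Leibniz's rule and $\partial_y=r^{-1}(\cos\phi\;r\partial_r-\sin\phi\;\partial_\phi)$. For (b), each $(r\partial_r)^j\partial_\phi^lF^\alpha$ is $F^\alpha$ times a polynomial in quotients of the form $F^{-1}(r\partial_r)^{j'}\partial_\phi^{l'}F=O_0$. For (c), differentiate under the integral.

\begin{lemma}\label{lem orbit}
The functions $G_1$ and $G_2$ are positive, and $c=(G_1/G_2)^{1/3}$ satisfies $c^{\pm1}\in S^{\mp2/3}$. Also $\U'\in S^1$ and $D^{\pm1}\in S^{\pm1}$. The functions
$$
g_1=J/c,\qquad g_2=(\sigma c\,\U')^2
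$$
belong to $S^{2/3}$ and have $\av{g_1}=\av{g_2}=G$. There is $B\in S^{2/3}$ with $\LL_0B=g_1-g_2$.
\end{lemma}

\begin{proof}
Rules (a) and (b) give, in turn, $1+x^2=(1+2X^2)^{1/2}\in S^0$, then $x=X(1+x^2/2)^{-1/2}\in S^1$ and $w^{\pm1}\in S^0$, and then $\U',D\in S^1$. Since $|D|\ge r$, we get $D^{-1}=\overline D/|D|^2\in S^{-1}$ and $J\in S^0$. By (b), (c) and \eqref{w} we have $T^{\pm1}\in S^0$, so averaging preserves each $S^k$.

Differentiate the formula for $T$, using $r\partial_rT=r^2T'(h)$ and $r\partial_rx=X/w$. This gives
$$
r^2G_1=\av{\frac{X}{w^2}\frac{dw}{dx}}=\av{\frac{x^2(3+x^2)}{2(1+x^2)^2}}\ge\frac{\av{X^2}}{1+2r^2},
\qquad\mbox{while}\qquad G_2=\sigma^2\av{w^2X^2}\ge\sigma^2\av{X^2}.
$$
The equalities show that $G_1\in S^0$ and $G_2\in S^2$. By \eqref{w} and \eqref{T} we have $\av{X^2}\ge\frac12r^2(1+2r^2)^{-1/2}$, so $G_1$ and $G_2$ are positive and rule (b) applies to both. Hence $c^{\pm1}\in S^{\mp2/3}$ and $g_1,g_2\in S^{2/3}$.

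By Lemma \ref{lem shear}, $\av{g_1}=G_1/c=G$. Also $\av{g_2}=c^2G_2=G$. Since $\LL_0=w\partial_\phi$ on functions of $(x,y)$, rule (c) allows us to take $B=\int_0^\phi(g_1-g_2)w^{-1}d\phi'$.
\end{proof}

\subsection{The Riccati variable}

Define
$$
s=c\,\frac pq=c\,\frac{pD}{\zeta},\qquad g_0=\LL_0\log|D|=\frac{3x^2y\,\U'}{|D|^2}.
$$
The function $g_0$ is odd in $y$ and $|g_0|\le3x^2/2$, so $\int g_0\,d\mu=0$.

\begin{lemma}\label{lem s}
We have $\im s\ge0$, and
\begin{gather}
\LL_0s=-g_1s^2,\qquad \LL_0\log\|v\|=g_0+\re(g_1s),\label{s1}\\
s=O_{4/3},\qquad\partial_ys=O_{1/3},\qquad\overline\LL s=O_{-2/3},\label{s2}\\
\sigma^2(\partial_ys)^2=g_2+s\,O_{-2/3}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
From $p=\im(D\overline\zeta)$ we get $\im s=cp^2/|\zeta|^2\ge0$. Lemma \ref{lem shear} gives $\LL_0(cp)=0$ and $(\LL_0q)/q=g_1s$. Since $\|v\|=|D|\,|q|$, both identities in \eqref{s1} follow.

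Next write $s=(cD\,\U')\,\xi/\zeta+(cDy)\,\eta/\zeta$. The two coefficients in parentheses lie in $S^{4/3}$. The functions $\xi/\zeta$ and $\eta/\zeta$ are smooth and homogeneous of degree $0$ in $v\ne0$, so they and their images under $\eta\partial_\eta$ are bounded. Rule (a) now gives \eqref{s2}.

Finally $\partial_y(pD)=\eta D+p=2p-\U'\zeta$, and therefore
$$
\partial_ys+c\,\U'=s\Bigl(\frac2D+\frac{\partial_yc}{c}\Bigr)=s\,O_{-1}.
$$
Multiplying by $\sigma^2(\partial_ys-c\,\U')=O_{1/3}$ gives \eqref{s3}.
\end{proof}

\section{Adjoint method}\label{sec adj}

Put
$$
\delta=\e^{2/3},\qquad u=s/\delta .
$$
As motivation, Lemma \ref{lem s} suggests that $u$ has drift $-\delta g_1u^2$ and quadratic variation $\delta g_2\,dt$ to leading order, and it shows that $u$ contributes $\delta\re(g_1u)$ to the growth rate of $\|v\|$. Since $g_1$ and $g_2$ have the same orbit average, this leads to equation \eqref{ode} below.

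\subsection{Preliminary calculation}

The use of a Fourier transform to reduce a Riccati diffusion to Airy's equation goes back to Halperin \cite{Hal65}. Equations of the form \eqref{ode}, posed in a half-plane with a complex constant, are studied by Comtet, Luck, Texier and Tourigny \cite{CLTT13}.

We need these properties of the Airy function \cite[Sections 9.2 and 9.7]{NIST}: it is entire, $\Ai''(z)=z\Ai(z)$, $\Ai'(0)/\Ai(0)=-3^{1/3}\Gamma(2/3)/\Gamma(1/3)$, and $\Ai$ and $\Ai'$ decay faster than any exponential along each ray with $|\arg z|<\pi/3$.

\begin{lemma}\label{lem f}
There are an entire function $f$ with $f(0)=0$ and a complex number $\gamma$ with $\re\gamma=\gamma_0$ such that
\begin{equation}\label{ode}
u-u^2f'(u)+\tfrac12f''(u)=\gamma ,
\end{equation}
and $(1+|u|)^n|f^{(n)}(u)|$ is bounded on $\{\im u\ge0\}$ for each $n\ge1$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $A(t)=\Ai(2^{-1/3}e^{-i\pi/6}t)/\Ai(0)$. Then $A(0)=1$ and $iA''=tA/2$, and $A$ and all its derivatives decay faster than any exponential. Define $f$ by $f(0)=0$ and
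$$
f'(u)=-i\int_0^\infty e^{itu}A(t)\,dt .
$$
Two integrations by parts give
$$
u^2f'(u)=u+iA'(0)+i\int_0^\infty e^{itu}A''(t)\,dt=u+iA'(0)+\tfrac12f''(u).
$$
This is \eqref{ode} with $\gamma=-iA'(0)=e^{i\pi/3}(3/2)^{1/3}\Gamma(2/3)/\Gamma(1/3)$. The identity $\Gamma(1/3)\Gamma(2/3)=2\pi/\sqrt3$ shows that $\re\gamma=\gamma_0$.

For the bounds, write $f^{(n)}(u)=\int_0^\infty e^{itu}A_n(t)\,dt$, where $A_n(t)=-i(it)^{n-1}A(t)$ vanishes to order $n-1$ at $0$. If $\im u\ge0$ then $|e^{itu}|\le1$, so $|f^{(n)}(u)|\le\int_0^\infty|A_n|\,dt$. Integrating by parts $n$ times gives $|u^nf^{(n)}(u)|\le|A_n^{(n-1)}(0)|+\int_0^\infty|A_n^{(n)}|\,dt$.
\end{proof}

\subsection{The corrected logarithm}

With $B$ from Lemma \ref{lem orbit} and $u=s/\delta$, define
$$
\Phi_\e(z,v)=\log\|v\|+\re\Bigl(f(u)+\tfrac12\delta Bf''(u)\Bigr).
$$

\begin{proposition}\label{prop main}
For $0<\e\le1$ we have
\begin{equation}\label{key}
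\LL_\e\Phi_\e=g_0+\delta\re(\gamma g_1)+\delta^2O_{-4/3}.
\end{equation}
Moreover $\Phi_\e-\log\|v\|=\delta^{-1}O_0$ and $\partial_y\Phi_\e=\delta^{-1}O_{-1/3}$.
\end{proposition}

\begin{proof}
Recall that $\LL_\e=\LL_0+\delta^3\overline\LL$ and $\im u\ge0$. Since $\overline\LL\log\|v\|=-\beta\eta^2/\|v\|^2$, equation \eqref{s1} gives
\begin{equation}\label{A}
\LL_\e\log\|v\|=g_0+\delta\re(g_1u)+\delta^3O_0 .
\end{equation}
Let $F$ be $f$ or $f''$. In both cases $F'(u)$ and $uF''(u)$ are bounded, by Lemma \ref{lem f}. The chain rule and Lemma \ref{lem s} therefore give
\begin{align}
\LL_\e[F(u)]&=\bigl(\delta^{-1}\LL_0s+\delta^2\overline\LL s\bigr)F'(u)+\tfrac12\delta\sigma^2(\partial_ys)^2F''(u)\nonumber\\
&=\delta\bigl(-g_1u^2F'(u)+\tfrac12g_2F''(u)\bigr)+\delta^2O_{-2/3}.\label{B}
\end{align}
For $F=f''$ the functions $u^2F'(u)$ and $F''(u)$ are bounded too, so $\LL_\e[f''(u)]=\delta\,O_{-2/3}$. Since $B\in S^{2/3}$ we have $\partial_yB=O_{-1/3}$ and $\overline\LL B=O_{-4/3}$. By the product rule,
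\begin{align}
\LL_\e[Bf''(u)]&=\bigl(g_1-g_2+\delta^3\overline\LL B\bigr)f''(u)+B\,\LL_\e[f''(u)]+\delta^2\sigma^2(\partial_yB)(\partial_ys)f'''(u)\nonumber\\
&=(g_1-g_2)f''(u)+\delta\,O_{-4/3}.\label{C}
\end{align}
Now add \eqref{A}, the real part of \eqref{B} with $F=f$, and $\delta/2$ times the real part of \eqref{C}. The terms containing $g_2$ cancel, leaving
$$
\LL_\e\Phi_\e=g_0+\delta\re\Bigl(g_1\bigl[u-u^2f'(u)+\tfrac12f''(u)\bigr]\Bigr)+\delta^2O_{-4/3}.
$$
By \eqref{ode} this is \eqref{key}.

For the last two assertions, note that $f'$, $f''$ and $f'''$ are bounded on the upper half-plane, so in particular $|f(u)|\le C|s|/\delta$. Hence $\Phi_\e-\log\|v\|=\delta^{-1}O_{4/3}+\delta\,O_{2/3}=\delta^{-1}O_0$, and
\[
\partial_y\Phi_\e=\re\Bigl(\bigl[\delta^{-1}f'(u)+\tfrac12Bf'''(u)\bigr]\partial_ys+\tfrac12\delta f''(u)\,\partial_yB\Bigr)=\delta^{-1}O_{-1/3}.\qedhere
\]
\end{proof}

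\section{Proof of Theorem \ref{thm main}}\label{sec proof}

By Lemma \ref{lem orbit} the function $G$ is positive and is $O_{2/3}$, so $0<\overline\lambda<\infty$. Also $\int g_1\,d\mu=\int G\,d\mu$ is real, and $\int g_0\,d\mu=0$. Therefore
\begin{equation}\label{mean}
\int\bigl(g_0+\delta\re(\gamma g_1)\bigr)d\mu=\delta\overline\lambda .
\end{equation}
By Proposition \ref{prop main} there is a function $R=Cr^{-4/3}(1+r)^N$, independent of $\e$, such that
$$
\bigl|\LL_\e\Phi_\e-g_0-\delta\re(\gamma g_1)\bigr|\le\delta^2R,\qquad
\bigl|\Phi_\e-\log\|v\|\bigr|\le\delta^{-1}R,\qquad
|\partial_y\Phi_\e|^2\le\delta^{-2}R .
$$
The constant $K=\int R\,d\mu$ is finite by \eqref{int}, and it does not depend on $\e$.

Fix $\e\in(0,1]$ and $(z_0,v_0)$ with $v_0\ne0$. By Lemma \ref{lem erg}(iii), almost surely the process $(z_t,v_t)$ stays for all $t\ge1$ in the open set $\{z\neq0,\ v\neq0\}$, on which $\Phi_\e$ is smooth. It\^o's formula gives
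$$
\Phi_\e(z_n,v_n)=\Phi_\e(z_1,v_1)+\int_1^n\LL_\e\Phi_\e(z_t,v_t)\,dt+M_n,
\qquad M_n=\e\sigma\int_1^n\partial_y\Phi_\e(z_t,v_t)\,dW_t .
$$
Apply Lemma \ref{lem erg}(i) to $R$. It shows first that $\Phi_\e(z_n,v_n)-\log\|v_n\|=o(n)$ almost surely. It also shows that the continuous local martingale $M$ has quadratic variation $\mathcal O(n)$ at time $n$. Writing $M$ as a time-changed Brownian motion, we get $M_n=o(n)$ almost surely. Now divide by $n$, and use \eqref{mean} and Lemma \ref{lem erg}(i,ii) to obtain
$$
\Bigl|\lim_{t\to\infty}\frac1t\log\|v_t\|-\e^{2/3}\overline\lambda\Bigr|\le K\e^{4/3}\qquad\mbox{almost surely.}
$$
Choose $\e_0\in(0,1]$ with $K\e_0^{2/3}<\overline\lambda$. For $\e\le\e_0$ the limit is positive, so by Lemma \ref{lem erg}(ii) it equals $\lambda(\e)$. This proves the theorem. \qed

\end{document}
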